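\documentclass[12pt,centertags,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,hyperref}
\usepackage[a4paper,width=16.2cm,top=3cm,bottom=3cm]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\PSH}{{\rm PSH}}
\newcommand{\supp}{{\rm supp}}
\newcommand{\ddc}{dd^c}
\newcommand{\dc}{d^c}
\newcommand{\B}{\mathbb{B}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Cc}{\mathscr{C}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}

\title[Sharp inequalities in higher complex Sobolev spaces]{Sharp Moser-Trudinger inequalities in higher complex Sobolev spaces}
\author{Claude}
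\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove the Moser-Trudinger inequality for the higher complex Sobolev spaces $W^*_q$, $q\geq2$, at the critical exponent $2^q$ predicted by Do and Nguyen. In the unit ball we find the best constant, for the Lebesgue measure and for Monge-Amp\`ere measures with H\"older potentials of a given exponent, and we show that the inequality holds with this constant. We also obtain the optimal forms of their two theorems on the complex Monge-Amp\`ere operator.
\end{abstract}

\maketitle

\noindent {\bf Classification AMS 2020}: 32Uxx, 32W20, 46E35.

\tableofcontents

\section{Introduction}

In this paper, we determine the optimal exponential integrability of functions in the higher complex Sobolev spaces $W^*_q$. These spaces were studied by Do and Nguyen in \cite{DN}, where their definition is attributed to Dinh. The first of them is the complex Sobolev space of Dinh-Sibony \cite{DS}, whose basic theory is due to Vigny \cite{Vigny}. It provides observables in holomorphic dynamics and test functions for the complex Monge-Amp\`ere equation, see \cite{DS,DKN,DMV}. The spaces decrease with $q$, and Moser-Trudinger inequalities measure what is gained at each step.

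We work on a bounded domain $\Omega\subset\C^k$, most often the unit ball $\B$, or on a compact K\"ahler manifold $(X,\omega)$ of dimension $k$. Since constants matter, we fix $\dc=\frac{i}{4\pi}(\bar\partial-\partial)$. On $\C^k$ we put $\omega=\ddc|z|^2$, so that $\int_\B\omega^k=1$. The mass of a positive $(1,1)$-current on $\Omega$ is $\|T\|=\int_\Omega T\wedge\omega^{k-1}$. We write psh for plurisubharmonic.

\begin{definition}[\cite{DN}]
Let $q\geq1$ and let $\varphi=\varphi_0$ be a real function.
\begin{itemize}
\item[(1)] (local setting) A defining sequence of $\varphi$ consists of psh functions $\varphi_1,\ldots,\varphi_q$ on $\Omega$ such that, for $1\leq j\leq q$,
\[\varphi_{j-1}\in W^{1,2}(\Omega),\qquad d\varphi_{j-1}\wedge\dc\varphi_{j-1}\leq\ddc\varphi_j,\qquad \|\ddc\varphi_j\|<\infty.\]
The space $W^*_q(\Omega)$ consists of the functions which have a defining sequence. Its quasinorm is
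\[\|\varphi\|_{*,q}=\|\varphi\|_{L^2}+\inf\sum_{j=1}^q\|\ddc\varphi_j\|^{1/2^j},\]
the infimum running over these sequences.
\item[(2)] (global setting) For $W^*_q(X)$, the $\varphi_j$ with $j\geq1$ are quasi-psh, the conditions are $\varphi_{j-1}\in W^{1,2}(X)$ and $d\varphi_{j-1}\wedge\dc\varphi_{j-1}\leq c_j\omega+\ddc\varphi_j$ with constants $c_j\geq0$, and $c_j$ replaces $\|\ddc\varphi_j\|$ in the quasinorm.
\end{itemize}
\end{definition}

Section~\ref{sec:2} contains preliminaries, examples, and the study of a constant which governs these spaces. For a measurable function $h\geq0$ on $(0,1)$, put $Qh(t)=\int_t^1h(s)^2ds$. Let $\kappa_q$ be the least constant such that, for all such $h$,
\begin{equation}\label{eq:kappa}
\Big(\int_0^1h\,dt\Big)^{2^q}\leq\kappa_q\,(Q^qh)(0),
\end{equation}
where $Q^q$ is the $q$-th iterate of $Q$. We will see that $\kappa_1=1$, $\kappa_2=\pi^2$, and $\kappa_q^{1/2^q}\sim2^q$ as $q\to\infty$.

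In Section~\ref{sec:3}, we prove the main result. For $0<\beta\leq1$, let $\Cc^\beta$ be the usual H\"older space. For $1<\beta\leq2$, let $\Cc^\beta=\Cc^{1,\beta-1}$.

\begin{theorem}\label{thm:A}
Let $q\geq2$, $0<\beta\leq2$, $0<R<1$ and $K=\{|z|\leq R\}\subset\C^k$. Put
\[c_*=\frac{\beta\,(1-R^2)^{k-1}}{2\kappa_q}\cdot\]
\begin{itemize}
\item[(1)] There is a constant $C=C(k,q,\beta,R)$ such that
\[\int_Ke^{c_*|\varphi|^{2^q}}\,\ddc v_1\wedge\cdots\wedge\ddc v_k\leq C\]
for all $\varphi\in W^*_q(\B)$ with $\|\varphi\|_{*,q}\leq1$ and all psh functions $v_j$ on $\B$ with $\|v_j\|_{\Cc^\beta}\leq1$.
\item[(2)] This is false if $c_*$ is replaced by any larger number, even for $v_1=\cdots=v_k$.
\end{itemize}
For the Lebesgue measure, the integrals $\int_Ke^{c|\varphi|^{2^q}}\omega^k$ are uniformly bounded on $\{\|\varphi\|_{*,q}\leq1\}$ if and only if $c\leq(1-R^2)^{k-1}/\kappa_q$.
\end{theorem}

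Functions of $W^*_q$ are always evaluated at their Lebesgue points. By \cite[Theorem 1.1]{VV}, the other points form a pluripolar set, which the above measures do not charge. The inequality with exponent $2^q$ on compact K\"ahler manifolds follows from Theorem~\ref{thm:A}, see Corollary~\ref{cor:global}.

For $q=1$, Dinh-Marinescu-Vu \cite{DMV} extended Moser's inequality \cite{Moser} to this setting, with exponent $2$ and an unspecified constant. N.~C.~Nguyen \cite{Cuong} recently gave a shorter proof by restriction to complex lines, with constants that are not optimal. For $q\geq2$, the best earlier result known to us is \cite[Theorem 1.2]{DN}. It gives the inequality for $|\varphi|^\alpha$ with $\alpha<2^q$, $\beta<1$ and an unspecified constant. The case $\alpha=2^q$ is predicted and left open in \cite[Example 3.8]{DN}. The proof there follows Vigny-Vu \cite{VV}: one bounds $|\varphi|^\alpha$ by the opposite of a psh function and applies the Skoda-type theorem of \cite{DNS}.

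We do not use psh bounds. Instead, we compare $\varphi$ with its spherical means. The growth of these means is controlled exactly by \eqref{eq:kappa} and by the monotonicity formula of Brendle-Hung \cite{BH} and Zhu \cite{Zhu}. The distance from $\varphi$ to its means is then estimated in $L^2$ of the Monge-Amp\`ere measure, with the optimal power of the radius. For $q=1$ the argument also identifies $c_*$ as the threshold, but it does not decide the case $c=c_*$, see Remark~\ref{rem:q1}.

In Section~\ref{sec:4}, we turn to the Monge-Amp\`ere operator. Let $\Ec^p(X,\omega)$ be the finite energy classes of Guedj-Zeriahi \cite{GZ}. It is shown in \cite[Theorem 1.3]{DN} that $W^*_q(X)\cap\PSH(X,\omega)\subset\Ec^{q-1}(X,\omega)$ for $q\geq2$, and \cite[Remark 4.5]{DN} asks for the best exponent. Here is the answer.

\begin{theorem}\label{thm:B}
For every $q\geq1$, we have $W^*_q(X)\cap\PSH(X,\omega)\subset\Ec^{2^q-1}(X,\omega)$. The exponent $2^q-1$ cannot be increased if $X$ contains a smooth hypersurface, in particular if $X$ is projective.
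\end{theorem}

The proof uses the comparison principle to pass from the exponent $p$ to $2p+1$.

Finally, let $\mathcal D(\Omega)$ be the B\l ocki-Cegrell domain of definition of $(\ddc\,\cdot)^k$, see \cite{Blocki}. By \cite[Theorem 1.4]{DN}, it contains the psh functions which are locally in $W^*_q$ when $k\leq q+1$. The exact range is exponential in $q$.

\begin{theorem}\label{thm:C}
Let $k\geq2$ and $q\geq1$. Then $W^*_{q,\rm loc}(\Omega)\cap\PSH(\Omega)\subset\mathcal D(\Omega)$ if and only if $k\leq2^q$.
\end{theorem}

We verify B\l ocki's criterion by means of a psh function which is an explicit polynomial in the defining sequence.

\section{Higher complex Sobolev spaces}\label{sec:2}

Throughout the paper, $N=2^q$.

\subsection{Regularization}
Let $\rho_\eps$ be the standard smooth radial kernels of mass $1$, supported in $\{|z|\leq\eps\}$. Let $\sigma$ be the invariant probability measure on the unit sphere. For a function $g$, or coefficientwise for a form, we put
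\[g^{[r]}(x)=\int g(x+r\xi)\,d\sigma(\xi).\]
If $\lambda$ is a compactly supported probability measure, the Cauchy-Schwarz inequality gives
\begin{equation}\label{eq:conv}
d\varphi\wedge\dc\varphi\leq T\quad\Longrightarrow\quad d(\varphi*\lambda)\wedge\dc(\varphi*\lambda)\leq T*\lambda
\end{equation}
where the convolutions are defined, see \cite[Lemma 5]{Vigny}.

\begin{lemma}\label{lem:reg}
Let $\varphi\in W^*_q(\B)$ with $\|\varphi\|_{*,q}<1$. Outside a pluripolar set, $\varphi$ is the pointwise limit of a sequence of smooth functions, each of which has a smooth defining sequence satisfying
\begin{equation}\label{eq:normalized}
\|\varphi_0\|_{L^2}+\sum_{j=1}^q\|\ddc\varphi_j\|^{1/2^j}\leq1.
\end{equation}
\end{lemma}

\begin{proof}
Choose a defining sequence of $\varphi$ for which \eqref{eq:normalized} is strict. Replace each $\varphi_j$, $0\leq j\leq q$, by $z\mapsto(\varphi_j*\rho_\eps)((1-\eps)z)$. By \eqref{eq:conv}, we get a smooth function on $\B$ with a smooth defining sequence. The $L^2$-norm and the masses are multiplied by at most $(1-\eps)^{-2k}$, so \eqref{eq:normalized} holds for small $\eps$. The new value at $z$ is an average of $\varphi$ over $B(z,2\eps)$ with a density $O(\eps^{-2k})$. It therefore tends to $\varphi(z)$ at every Lebesgue point.
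\end{proof}

\subsection{The constants $\kappa_q$}

\begin{proposition}\label{prop:kappa}
We have $\kappa_1=1$, $\kappa_2=\pi^2$, $0<\kappa_q\leq(N-1)^{N-1}$, and $\kappa_q^{1/N}/N\to1$ as $q\to\infty$.
\end{proposition}

\begin{proof}
Put $h_j=Q^jh$ and $b_j=(2^j-1)/(N-1)$. Then $b_0=0$, $b_q=1$ and $b_j-2b_{j-1}=1/(N-1)$. Let $I_j=\int_0^1t^{-b_j}h_j\,dt$ for $j<q$, and $I_q=h_q(0)$. By the Cauchy-Schwarz inequality and Fubini's theorem,
\[I_{j-1}^2\leq\int_0^1t^{b_j-2b_{j-1}-1}dt\int_0^1t^{1-b_j}h_{j-1}^2\,dt\leq(N-1)I_j.\]
Hence $I_0^N\leq(N-1)^{N-1}I_q$, which is the upper bound. Taking $h=1$ shows that $\kappa_q>0$ and $\kappa_1=1$.

Next, fix $1<\theta<2$ and take $h=t^{a-1}$ with $a=\theta/N$. For $j<q$, we have $h_j\leq m_jt^{2^ja-1}$, where $m_0=1$ and $m_j=m_{j-1}^2/(1-2^ja)$. Also $h_q(0)\leq m_{q-1}^2/(\theta-1)$. Since $2^ja\leq\theta/2<1$ for $j<q$, we get
\[h_q(0)^{1/N}\leq(\theta-1)^{-1/N}\prod_{j=1}^{q-1}(1-2^ja)^{-1/2^j}=e^{O(q/N)}.\]
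As $\int h=N/\theta$, it follows that $\liminf\kappa_q^{1/N}/N\geq1/\theta$. Now let $\theta\to1$.

For $q=2$, inequality \eqref{eq:kappa} is a form of Carlson's inequality \cite{Carlson}, and the classical argument applies. Put $y=Qh$, so that $y'=-h^2$, and assume that $M=\int_0^1y^2dt$ is positive and finite. Then
\[\Big(\int_0^1h\,dt\Big)^2\leq\int_0^1\frac{-y'}{M+y^2}\,dt\int_0^1(M+y^2)\,dt\leq\frac{\pi}{2\sqrt M}\cdot2M=\pi\sqrt M.\]
So $\kappa_2\leq\pi^2$. For equality, solve $y'=-\frac\pi4(1+y^2)^2$ with $y(1)=0$. Since $\int_0^\infty(1+y^2)^{-2}dy=\pi/4$, the solution tends to $+\infty$ exactly at $t=0$. For $h=\frac{\sqrt\pi}2(1+y^2)$, we find $Qh=y$, $M=1$ and $\int h=\sqrt\pi$.
\end{proof}

We will use \eqref{eq:kappa} in the following form. Let $h_0,\ldots,h_q\geq0$ be functions on $[a,b]$ with $h_j(t)\geq\int_t^bh_{j-1}^2$ for $1\leq j\leq q$. Then
\begin{equation}\label{eq:kappa2}
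\Big(\int_a^bh_0\,dt\Big)^N\leq\kappa_q\,(b-a)\,h_q(a).
\end{equation}
Indeed, the functions $\tilde h_j(s)=(b-a)h_j(a+(b-a)s)$ satisfy $\tilde h_j\geq Q\tilde h_{j-1}$, and $Q$ is monotone.

\subsection{Examples}
The first example is an analogue for $W^*_q$ of Moser's concentrating sequence. We write $z=(z_1,z')$.

\begin{example}\label{ex:moser}
Let $0<\kappa<\kappa_q$. The operator $Q$ is monotone and is continuous from $L^2$ to $L^\infty$. By truncation, approximation in $L^2$ and scaling, there is a smooth function $h\geq0$ with compact support in $(0,1)$ such that
\[(Q^qh)(0)=1\qquad\text{and}\qquad\Big(\int_0^1h\Big)^N\geq\kappa.\]
Extend $h_j=Q^jh$ by $0$ on $[1,\infty)$ and put $H_j(s)=\int_0^sh_j$. Fix $0<a<1$ and let $t=\log(4/|z_1-a|^2)$, which is positive on $\overline\B$. For $n\geq1$, define
\[\varphi_j=-n^{2^j/N}H_j(t/n),\qquad0\leq j\leq q.\]
These functions are constant on $\{t\geq n\}$ and smooth on $\overline\B$. Since $h_j'=-h_{j-1}^2$, we have
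\[\ddc\varphi_j=n^{2^j/N-2}h_{j-1}(t/n)^2\,dt\wedge\dc t=d\varphi_{j-1}\wedge\dc\varphi_{j-1}.\]
So $(\varphi_1,\ldots,\varphi_q)$ is a defining sequence of $\varphi_0$. Integrating first in $z'$ gives
\[\|\ddc\varphi_j\|=n^{2^j/N-1}\int_0^1h_{j-1}(s)^2\,W(ns)\,ds,\]
where $W(t)$ is the mean of $\mathbf 1_{\{|z_1|<1\}}(1-|z_1|^2)^{k-1}$ on the circle $|z_1-a|=2e^{-t/2}$. As $n\to\infty$, this mass tends to $0$ if $j<q$, and to $(1-a^2)^{k-1}$ if $j=q$. Moreover, $|\varphi_0|\leq n^{1/N-1}\|h\|_\infty t$ tends to $0$ in $L^2$. After dividing $\varphi_0$ by its quasinorm, we obtain functions $\varphi^{(n)}$ with
\begin{equation}\label{eq:moser}
\|\varphi^{(n)}\|_{*,q}=1,\qquad|\varphi^{(n)}|^N\geq\frac{\kappa\,n}{(1-a^2)^{k-1}+o(1)}\quad\text{on }\{|z_1-a|\leq2e^{-n/2}\}.
\end{equation}
\end{example}

\begin{example}\label{ex:log}
The following is a variant of \cite[Example 2.12]{DN}. Let $D\subset X$ be a smooth hypersurface with defining section $s$. Put $t=-\log|s|^2$, for a smooth Hermitian metric such that $t\geq1$. Let $\Theta$ be the smooth form on $X$ which equals $\ddc t$ outside $D$. For $0<b<1$, the function $-t^b$ is quasi-psh, and outside $D$ we have
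\begin{equation}\label{eq:power}
\ddc(-t^b)=b(1-b)t^{b-2}dt\wedge\dc t-bt^{b-1}\Theta,\qquad d(t^b)\wedge\dc(t^b)=b^2t^{2b-2}dt\wedge\dc t.
\end{equation}
If $b<1/N$, suitable positive multiples of $-t^{2^jb}$, $1\leq j\leq q$, therefore form a defining sequence of $-t^b$. So $-t^b\in W^*_q(X)$. The same holds on $\Omega$, with $t=\log(A/|z_1-a|^2)$, $A$ large, and $\Theta=0$. In that case $-t^b$ is psh.
\end{example}

\section{Moser-Trudinger inequalities}\label{sec:3}

\subsection{Set up}
Fix $q,\beta,R$ and $K$ as in Theorem~\ref{thm:A}. Until the end of Subsection~\ref{sub:est}, we allow $q=1$. We write $\lesssim$ for inequalities up to a factor depending only on $k,q,\beta,R$. Put
\[r_0=(1-R)/4,\qquad t_0=-2\log r_0>1,\qquad L=\kappa_q(1-R^2)^{1-k},\]
so that $c_*=\beta/(2L)$. Let $\varphi$ be a smooth function on $\B$ with a smooth defining sequence $(\varphi_1,\ldots,\varphi_q)$. We set
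\[\delta=\|\varphi\|_{L^2}+\|\ddc\varphi_1\|^{1/2},\qquad m=\|\ddc\varphi_q\|^{1/N}.\]

We recall the Chern-Levine-Nirenberg (CLN) inequality \cite[Chapter III]{Demailly}. Let $E$ be a compact subset of an open set $U\subset\C^k$, let $T$ be a closed positive $(1,1)$-current on $U$, and let $u_1,\ldots,u_p$ be psh on $U$ with $|u_i|\leq1$, where $p\leq k-1$. Then
\[\int_ET\wedge\ddc u_1\wedge\cdots\wedge\ddc u_p\wedge\omega^{k-1-p}\leq C(E,U)\int_UT\wedge\omega^{k-1}.\]
We also use that $df\wedge\dc g\wedge S=dg\wedge\dc f\wedge S$ when $S$ has bidegree $(k-1,k-1)$.

\subsection{Estimates}\label{sub:est}
The first lemma follows from the monotonicity formula of Zhu \cite{Zhu}, which refines the area bound of Brendle-Hung \cite{BH} for minimal submanifolds. We give a direct proof for closed positive forms, with the same family of balls as in \cite{Zhu}.

\begin{lemma}\label{lem:lelong}
Let $T$ be a smooth closed positive $(1,1)$-form on $\B$. For $x\in K$ and $0<r\leq r_0$, we have
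\[r^{2-2k}\int_{B(x,r)}T\wedge\omega^{k-1}\leq\frac{\|T\|}{(1-R^2-2r)^{k-1}}\cdot\]
\end{lemma}

\begin{proof}
We may assume that $p=k-1\geq1$. Put
\[A=|z-x|^2,\qquad\ell=A+1-|z|^2,\qquad g=A/\ell,\qquad S=T\wedge\omega^{p-1}.\]
The function $\ell$ is real affine, $0\leq g<1$ on $\B$, and $g\to1$ at $\partial\B$. At any point, we can choose unitary coordinates in which $dA\wedge\dc A=A\,\ddc|z_1|^2$. This shows that $p\,dA\wedge\dc A\wedge S\leq A\,T\wedge\omega^p$. Since $dg=(dA-g\,d\ell)/\ell$, we get
\begin{equation}\label{eq:point}
dg\wedge(\dc A+g\,\dc\ell)\wedge S=\frac1\ell\big(dA\wedge\dc A-g^2d\ell\wedge\dc\ell\big)\wedge S\leq\frac gp\,T\wedge\omega^p.
\end{equation}

Let $\theta:\mathbb R\to[0,1]$ be smooth, non-increasing and zero near $[1,\infty)$. Let $\tilde\theta$ be the primitive of $s\theta'(s)$ which vanishes near $[1,\infty)$. The form $\theta(g)\dc A+\tilde\theta(g)\dc\ell$ has compact support in $\B$, and its differential is
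\[\theta(g)\,\omega+\theta'(g)\,dg\wedge(\dc A+g\,\dc\ell).\]
By Stokes' formula and \eqref{eq:point},
\[p\int\theta(g)\,T\wedge\omega^p\leq-\int g\,\theta'(g)\,T\wedge\omega^p.\]
Apply this to $\theta(\cdot/s)$ for $0<s\leq1$. We find that $M(s)=\int\theta(g/s)\,T\wedge\omega^p$ satisfies $pM(s)\leq sM'(s)$. Hence $M(s)\leq s^pM(1)\leq s^p\|T\|$. Letting $\theta$ increase to $\mathbf 1_{(-\infty,1)}$, we obtain
\[\int_{\{g<s\}}T\wedge\omega^p\leq s^p\|T\|.\]
On $B(x,r)$, we have $\ell=1-|x|^2-2\,{\rm Re}\langle z-x,x\rangle\geq1-R^2-2r\geq2r_0$. It remains to take $s=r^2/(1-R^2-2r)$.
\end{proof}

We can now bound the growth of the spherical means.

\begin{proposition}\label{prop:means}
Let $x\in K$ and $f(t)=\varphi^{[e^{-t/2}]}(x)$. For $t_0\leq a\leq b$, we have
\begin{equation}\label{eq:sharpmean}
|f(b)-f(a)|^N\leq\frac{\kappa_q\,m^N(b-a)}{(1-R^2-2e^{-a/2})^{k-1}},
\end{equation}
and also
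\begin{equation}\label{eq:roughmean}
|f(b)-f(a)|\lesssim\delta\sqrt{b-a},\qquad|f(a)|\lesssim\delta\sqrt a.
\end{equation}
\end{proposition}

\begin{proof}
Let $f_j(t)=\varphi_j^{[e^{-t/2}]}(x)$, so that $f_0=f$. For a unit vector $\xi$, put $G_j(t,s)=\varphi_j(x+e^{-(t+is)/2}\xi)$. Pulling back the defining inequalities by this holomorphic map gives
\[(\partial_tG_{j-1})^2+(\partial_sG_{j-1})^2\leq\partial_t^2G_j+\partial_s^2G_j.\]
The average of $G_j$ in $\xi$ is $f_j(t)$, which does not depend on $s$. Hence $(f_{j-1}')^2\leq f_j''$. For $j\geq1$, Green's formula gives
\[-f_j'(t)=r^{2-2k}\int_{B(x,r)}\ddc\varphi_j\wedge\omega^{k-1}\geq0,\qquad r=e^{-t/2}.\]
So the functions $h_j=|f_j'|$ satisfy
\[h_j(t)\geq h_j(t)-h_j(b)=\int_t^bf_j''\geq\int_t^bh_{j-1}^2\qquad\text{for }t\leq b.\]
Now \eqref{eq:sharpmean} follows from \eqref{eq:kappa2} and Lemma~\ref{lem:lelong}.

The same argument for the shorter sequence $(\varphi_1)$ gives the first inequality in \eqref{eq:roughmean}. In polar coordinates, $\int_{t_0}^{t_0+1}|f|\,dt\lesssim\|\varphi\|_{L^2}$. Thus $|f|\lesssim\delta$ at some point of $[t_0,t_0+1]$, and the second inequality follows from the first.
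\end{proof}

We next estimate $\varphi-\varphi^{[\eps]}$. As in \cite{DNS,DMV,DKN}, we replace the H\"older potentials by their regularizations one at a time. The following lemma allows us to do this without any loss in the exponent.

\begin{lemma}\label{lem:exchange}
Let $S$ be a smooth closed positive $(k-1,k-1)$-form on an open set $U$. Let $u,u'$ be smooth psh functions on $U$ with $|u-u'|\leq\eta$, where $\eta>0$. For every real function $F\in\Cc^\infty_c(U)$, we have
\[\int F^2\,\ddc u\wedge S\leq e^2\int F^2\,\ddc u'\wedge S+e^2\eta\int dF\wedge\dc F\wedge S.\]
\end{lemma}

\begin{proof}
Put $g=(u-u')/\eta$. Stokes' formula and the positivity of $(dF+Fdg)\wedge(\dc F+F\dc g)\wedge S$ give
\[\int F^2e^g\,\ddc g\wedge S=-\int e^g\big(2F\,dF\wedge\dc g+F^2dg\wedge\dc g\big)\wedge S\leq\int e^g\,dF\wedge\dc F\wedge S.\]
Multiply by $\eta$ and use $e^{-1}\leq e^g\leq e$.
\end{proof}

The next estimate is known, see \cite[Section 2]{DMV}. It is also a quick consequence of Lemma~\ref{lem:exchange}.

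\begin{lemma}\label{lem:cln}
Let $E$ be a compact subset of $U$. Let $w,T,u_1,\ldots,u_p$ be smooth on $U$, where $p\leq k$, the form $T$ is closed, $dw\wedge\dc w\leq T$, and the $u_i$ are psh with $|u_i|\leq1$. Then
\[\int_Ew^2\,\ddc u_1\wedge\cdots\wedge\ddc u_p\wedge\omega^{k-p}\leq C(E,U)\Big(\int_Uw^2\omega^k+\int_UT\wedge\omega^{k-1}\Big).\]
\end{lemma}

\begin{proof}
The case $p=0$ is trivial. For $p\geq1$, let $\chi$ be a cut-off function in $U$ equal to $1$ on $E$. Apply Lemma~\ref{lem:exchange} with $u=u_1$, $u'=0$, $F=\chi w$ and $S=\ddc u_2\wedge\cdots\wedge\ddc u_p\wedge\omega^{k-p}$. The left-hand side is then at most a constant times $\int_{\supp\chi}(T+w^2\omega)\wedge S$. We conclude by the CLN inequality and induction on $p$.
\end{proof}

\begin{proposition}\label{prop:approx}
Let $v$ be psh on $\B$ with $\|v\|_{\Cc^\beta}\leq1$. For $0<\eps\leq r_0$, we have
\[\int_K\big|\varphi-\varphi^{[\eps]}\big|^2(\ddc v)^k\lesssim\delta^2\eps^\beta.\]
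\end{proposition}

\begin{proof}
Let $U=B(0,R+r_0)$, and fix a cut-off function $0\leq\chi\leq1$ in $U$ equal to $1$ on $K$. Put $w=\varphi-\varphi^{[\eps]}$, $F=\chi w$ and $T=\ddc\varphi_1$. By \eqref{eq:conv}, we have $dw\wedge\dc w\leq T':=2(T+T^{[\eps]})$. Also
\[\int_Uw^2\omega^k+\int_UT'\wedge\omega^{k-1}\lesssim\delta^2.\]

Put $u'=v*\rho_\eps$ and $u=v*\rho_{\eps'}$ with $0<\eps'\leq\eps$. These psh functions are bounded by $1$ on $U$. Since $v\in\Cc^\beta$ and the kernels are radial, we have on $U$
\begin{equation}\label{eq:holder}
|u-u'|\lesssim\eps^\beta,\qquad0\leq\ddc u'\lesssim\eps^{\beta-2}\omega.
\end{equation}
For $S_j=(\ddc u)^j\wedge(\ddc u')^{k-1-j}$, the CLN inequality and Lemma~\ref{lem:cln} give
\[\int dF\wedge\dc F\wedge S_j\lesssim\int_{\supp\chi}(T'+w^2\omega)\wedge S_j\lesssim\delta^2.\]
Applying Lemma~\ref{lem:exchange} with $S_{k-1},\ldots,S_0$ in turn, we obtain
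\begin{equation}\label{eq:replaced}
\int F^2(\ddc u)^k\lesssim\int F^2(\ddc u')^k+\delta^2\eps^\beta.
\end{equation}

It remains to bound the last integral. The form $\tilde T=\int_0^1T^{[s\eps]}ds$ is closed and positive, with mass at most $\delta^2$ on $U$. Let ${\rm tr}\,\tilde T$ be its trace with respect to $\omega$. Since $|\nabla\varphi|^2\lesssim{\rm tr}\,T$, we have
\[w(x)^2\leq\eps^2\int_0^1\!\!\int|\nabla\varphi(x+s\eps\xi)|^2\,d\sigma(\xi)\,ds\lesssim\eps^2\,{\rm tr}\,\tilde T(x).\]
At a given point, diagonalize $\ddc u'$ in unitary coordinates. Let $\lambda_1,\ldots,\lambda_k\geq0$ be its eigenvalues and $\tau_1,\ldots,\tau_k\geq0$ the diagonal entries of $\tilde T$. Then
\[\Big(\sum_j\tau_j\Big)\prod_i\lambda_i\leq\big(\max_i\lambda_i\big)\sum_j\tau_j\prod_{i\neq j}\lambda_i.\]
By \eqref{eq:holder}, this gives $({\rm tr}\,\tilde T)(\ddc u')^k\lesssim\eps^{\beta-2}\,\tilde T\wedge(\ddc u')^{k-1}$. Therefore, by the CLN inequality,
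\[\int F^2(\ddc u')^k\lesssim\eps^\beta\int_{\supp\chi}\tilde T\wedge(\ddc u')^{k-1}\lesssim\delta^2\eps^\beta.\]
Finally, let $\eps'\to0$ in \eqref{eq:replaced}. Then $u\to v$ uniformly, so $(\ddc u)^k\to(\ddc v)^k$ weakly, and the result follows.
\end{proof}

\subsection{The critical inequality}

\begin{proof}[Proof of Theorem~\ref{thm:A}(1)]
Put $v=(v_1+\cdots+v_k)/k$. Then $\ddc v_1\wedge\cdots\wedge\ddc v_k\leq k^k(\ddc v)^k$, so it is enough to consider the restriction $\mu$ of $(\ddc v)^k$ to $K$. Its mass is $\lesssim1$ by the CLN inequality. We may assume that $\|\varphi\|_{*,q}<1$, by considering $\lambda\varphi$ with $\lambda\uparrow1$. By Lemma~\ref{lem:reg} and Fatou's lemma, we may then assume that $\varphi$ and its defining sequence are smooth and satisfy \eqref{eq:normalized}. Since $q\geq2$, this gives
\begin{equation}\label{eq:slack}
m\leq1-\delta.
\end{equation}
We may also assume that $\delta>0$, as otherwise $\varphi=0$.

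Let $x\in K$ and let $f$ be as in Proposition~\ref{prop:means}. Below, ``$t$ large'' means $t\geq t_1$ for some $t_1$ depending only on $k,q,\beta,R$. For $t$ large, the number $a=2\log t$ lies in $[t_0,t]$, and
\[\frac{t-a}{(1-R^2-2/t)^{k-1}}\leq\frac{t}{(1-R^2)^{k-1}}\cdot\]
So \eqref{eq:sharpmean} gives $|f(t)-f(a)|\leq m(Lt)^{1/N}$. We use \eqref{eq:roughmean} for $f(a)$ and for $f(t+\tau)-f(t)$. This yields, for $t$ large and all $\tau\geq0$,
\begin{equation}\label{eq:three}
|f(t+\tau)|\leq m(Lt)^{1/N}+C\delta\big(\sqrt{\log t}+\sqrt\tau\big),
\end{equation}
with $C\lesssim1$.

Choose $\tau=t^{1/N}$. For $t$ large, we have $C(\sqrt{\log t}+\sqrt\tau)+1\leq(Lt)^{1/N}$. Hence, by \eqref{eq:slack} and \eqref{eq:three},
\[\big|\varphi^{[\eps]}\big|\leq(Lt)^{1/N}-\delta\quad\text{on }K,\qquad\text{where }\eps=e^{-(t+\tau)/2}.\]
Chebyshev's inequality and Proposition~\ref{prop:approx} now give
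\[\mu\big(|\varphi|^N>Lt\big)\leq\mu\big(|\varphi-\varphi^{[\eps]}|>\delta\big)\lesssim\eps^\beta=e^{-\beta(t+t^{1/N})/2}.\]
The factor $\delta^2$ has cancelled, so this bound is uniform in $\varphi$. Since $c_*=\beta/(2L)$, we conclude that
\[\int e^{c_*|\varphi|^N}d\mu=\mu(K)+\frac\beta2\int_0^\infty e^{\beta t/2}\mu\big(|\varphi|^N>Lt\big)\,dt\lesssim1+\int_0^\infty e^{-\beta t^{1/N}/2}dt.\]
The last integral is finite.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{thm:A}]
Let $c>c_*$. Choose $0<a<R$ and $0<\kappa<\kappa_q$ such that $c\kappa(1-a^2)^{1-k}>\beta/2$. Let $v$ be a positive multiple of $|z_1-a|^\beta+|z'|^2$ with $\|v\|_{\Cc^\beta}\leq1$. Then $(\ddc v)^k$ is a positive multiple of
\[\ddc|z_1-a|^\beta\wedge(\ddc|z'|^2)^{k-1}.\]
The first factor gives mass $\beta r^\beta/2$ to the disc $|z_1-a|\leq r$, and $(a,0)$ is an interior point of $K$. So, for large $n$, the set $K\cap\{|z_1-a|\leq2e^{-n/2}\}$ has measure at least $c'e^{-\beta n/2}$, with $c'>0$ independent of $n$. For the functions of \eqref{eq:moser}, we get
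\[\int_Ke^{c|\varphi^{(n)}|^N}(\ddc v)^k\geq c'\exp\Big(\frac{c\,\kappa\,n}{(1-a^2)^{k-1}+o(1)}-\frac{\beta n}2\Big)\longrightarrow\infty.\]
This proves (2). When $\beta=2$, the measure $(\ddc v)^k$ is a multiple of $\omega^k$. The assertion about the Lebesgue measure is therefore the case $\beta=2$ of what we have proved.
\end{proof}

\begin{remark}\label{rem:q1}
The lower order terms of the quasinorm are needed in the above form only for $c=c_*$. Let $q\geq1$, and assume only that $m\leq1$ and $\delta\leq A$ for a constant $A$. Then \eqref{eq:three} with $\tau=0$ and Proposition~\ref{prop:approx} give, for $t$ large,
\[\mu\big(|\varphi|>(Lt)^{1/N}+CA\sqrt{\log t}+A\big)\lesssim e^{-\beta t/2}.\]
So the inequality holds for every $c<c_*$, with a bound which also depends on $c$ and $A$. The proof of (2) is valid for $q=1$ too. Thus $c_*$ is also the threshold for $q=1$. However, \eqref{eq:slack} is then unavailable, and we do not decide the case $c=c_*$.
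\end{remark}

The global inequality \cite[Theorem 3.10]{DN} also holds at the critical exponent. Here we make no claim about the best constant.

\begin{corollary}\label{cor:global}
Let $q\geq2$ and $0<\beta\leq2$. There are constants $c,C>0$ depending only on $X,\omega,q,\beta$ such that
\[\int_Xe^{c|\varphi|^{2^q}}(\omega+\ddc v_1)\wedge\cdots\wedge(\omega+\ddc v_k)\leq C\]
for all $\varphi\in W^*_q(X)$ with $\|\varphi\|_{*,q}\leq1$ and all $\omega$-psh functions $v_j$ with $\|v_j\|_{\Cc^\beta}\leq1$.
\end{corollary}

\begin{proof}
Cover $X$ by the sets $\frac12\B$ of finitely many charts defined near $\overline\B$. In each chart, write $\omega=\ddc\gamma$ with $\gamma$ smooth. Take a defining sequence of $\varphi$ whose constants $c_j$ are bounded in terms of $q$. We have $d\gamma\wedge\dc\gamma\leq C\omega$ on $\B$, and
\[d(\lambda\varphi_j+A\gamma)\wedge\dc(\lambda\varphi_j+A\gamma)\leq2\lambda^2(c_{j+1}\omega+\ddc\varphi_{j+1})+2A^2d\gamma\wedge\dc\gamma.\]
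By induction, there are uniform constants $\lambda_j,A_j>0$ such that the functions $\lambda_j\varphi_j+A_j\gamma$ form a defining sequence of $\varphi$ on $\B$. The currents $\lambda_j\ddc\varphi_j+A_j\omega$ are positive on $X$ and lie in fixed cohomology classes, so their masses are bounded. Hence $\varphi$ is bounded in $W^*_q(\B)$. Apply Theorem~\ref{thm:A} to fixed multiples of $\varphi$ and of the $\gamma+v_j$.
\end{proof}

\section{Complex Monge-Amp\`ere operator}\label{sec:4}

\subsection{Global setting}
Write $\omega_u=\omega+\ddc u$. We use three facts from \cite{GZ}. In them, $p\geq1$, and $S$ is a product of $k-1$ currents $\omega_w$ with $w$ bounded and $\omega$-psh.
\begin{itemize}
\item[(a)] A negative $\omega$-psh function $\varphi$ is in $\Ec^p(X,\omega)$ if and only if $\int_X(-\phi)^p\omega_\phi^k$ is bounded independently of $n$, where $\phi=\max(\varphi,-n)$.
\item[(b)] For bounded $\omega$-psh functions $u_0,\ldots,u_k\leq0$, we have
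\[\int_X(-u_0)^p\,\omega_{u_1}\wedge\cdots\wedge\omega_{u_k}\leq C(k,p)\max_j\int_X(-u_j)^p\omega_{u_j}^k.\]
\item[(c)] For bounded $\omega$-psh functions $u,u'$, we have $\int_{\{u<u'\}}\omega_{u'}\wedge S\leq\int_{\{u<u'\}}\omega_u\wedge S$.
\end{itemize}

The next lemma adapts the comparison argument behind the mixed energy estimates of \cite{GZ}. The new point is that a level $t$ of one function is compared with a level $\eps t^2$ of the other.

\begin{lemma}\label{lem:double}
Let $\phi,\theta\leq-1$ be bounded $\omega$-psh functions, let $p$ and $S$ be as above, and let $0<\eps<1$. Then
\[\int_X(-\phi)^{2p}\omega_\theta\wedge S\leq2^{2p+2}\eps\int_X(-\phi)^{2p+1}\omega_\phi\wedge S+\eps^{-p}\int_X(-\theta)^p\omega_\theta\wedge S+\eps^{-2p}\int_X\omega^k.\]
\end{lemma}

\begin{proof}
For $t\geq1/\eps$, the function $u=\theta/(2\eps t)-t/2$ is $\omega$-psh, and $\omega_\theta\leq2\eps t\,\omega_u$. Moreover,
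\[\{\phi<-t,\ \theta\geq-\eps t^2\}\subset\{\phi<u\}\subset\{\phi<-t/2\}.\]
By (c), we obtain
\[(\omega_\theta\wedge S)(\phi<-t)\leq(\omega_\theta\wedge S)(\theta<-\eps t^2)+2\eps t\,(\omega_\phi\wedge S)(\phi<-t/2).\]
Multiply by $2p\,t^{2p-1}$ and integrate over $t\geq1/\eps$. For $0<t<1/\eps$, bound the left-hand side by the total mass $\int_X\omega^k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
We argue by induction on $q$. Put $p=2^{q-1}-1$, so that $2p+1=2^q-1$. Let $\varphi\leq-1$ be $\omega$-psh and in $W^*_q(X)$. After rescaling $\varphi_1$, we have $d\varphi\wedge\dc\varphi\leq A\omega_\psi$ for a constant $A$ and an $\omega$-psh function $\psi\leq-1$. If $q\geq2$, both $\varphi$ and $\psi$ lie in $W^*_{q-1}(X)$, hence in $\Ec^p(X,\omega)$ by the induction hypothesis.

Let $\phi=\max(\varphi,-n)$ with $n\geq1$, and put
\[S_j=\omega_\phi^j\wedge\omega^{k-1-j},\qquad E_j=\int_X(-\phi)^{2p+1}\omega_\phi^j\wedge\omega^{k-j}.\]
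We have $d\phi\wedge\dc\phi\leq A\omega_\psi$. This inequality can be wedged with $S_j$, where $\omega_\psi\wedge S_j=\omega\wedge S_j+\ddc(\psi S_j)$. To see this, regularize in a chart using \eqref{eq:conv}, wedge with $S_j$, and pass to the limit. On the left we use the Bedford-Taylor convergence theorem. On the right we use monotone convergence, since $\psi$ is integrable for $\omega\wedge S_j$ (see \cite[Chapter III]{Demailly}). Integration by parts now gives
\begin{equation}\label{eq:energy}
\begin{aligned}
E_{j+1}-E_j&=(2p+1)\int_X(-\phi)^{2p}d\phi\wedge\dc\phi\wedge S_j\\
&\leq(2p+1)A\int_X(-\phi)^{2p}\omega_\psi\wedge S_j.
\end{aligned}
\end{equation}

If $q=1$, then $p=0$ and the last integral equals $\int_X\omega^k$. If $q\geq2$, apply Lemma~\ref{lem:double} to $\theta=\max(\psi,-l)$. By (a) and (b), the integral $\int_X(-\theta)^p\omega_\theta\wedge S_j$ is bounded independently of $l$ and $n$. As $l\to\infty$, the measures $\omega_\theta\wedge S_j$ converge weakly to $\omega_\psi\wedge S_j$, and $(-\phi)^{2p}$ is lower semicontinuous. Hence
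\[\int_X(-\phi)^{2p}\omega_\psi\wedge S_j\leq2^{2p+2}\eps E_{j+1}+C_\eps,\]
with $C_\eps$ independent of $n$. Take $\eps$ small and recall that $E_{j+1}<\infty$. In both cases, \eqref{eq:energy} yields $E_{j+1}\leq2E_j+C$ with $C$ independent of $n$. Since $E_0\leq\int_X(-\varphi)^{2p+1}\omega^k<\infty$, the energy $E_k$ is bounded independently of $n$. By (a), we have $\varphi\in\Ec^{2^q-1}(X,\omega)$.

For the sharpness, let $p'>N-1$ and $b=1/(p'+1)<1/N$. With the notation of Example~\ref{ex:log}, the function $\varphi=-\eta t^b$ is in $W^*_q(X)$. For small $\eta>0$, formula \eqref{eq:power} shows that it is $\omega$-psh and that $\omega_\varphi\geq\omega/2+c\,t^{b-2}dt\wedge\dc t$ outside $D$, with $c>0$. Therefore, for some $c'>0$,
\[\int_{X\setminus D}(-\varphi)^{p'}\omega_\varphi^k\geq c'\int_{X\setminus D}t^{-1}dt\wedge\dc t\wedge\omega^{k-1}=\infty.\]
So $\varphi\notin\Ec^{p'}(X,\omega)$.
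\end{proof}

\subsection{Local setting}
We recall B\l ocki's criterion \cite[Theorem 1.1]{Blocki}. A negative psh function $\varphi$ is in $\mathcal D(\Omega)$ if and only if, near each point, there are smooth psh functions $\phi$ decreasing to $\varphi$ for which the measures
\begin{equation}\label{eq:blocki}
|\phi|^{k-p-2}\,d\phi\wedge\dc\phi\wedge(\ddc\phi)^p\wedge\omega^{k-p-1},\qquad0\leq p\leq k-2,
\end{equation}
have locally uniformly bounded mass. In that case, the same holds for every such sequence.

\begin{proposition}\label{prop:poly}
There are constants $\lambda_1,\ldots,\lambda_q\geq1$, depending only on $q$, with the following property. Let $\varphi_0,\ldots,\varphi_q\leq-1$ be smooth psh functions with $d\varphi_{j-1}\wedge\dc\varphi_{j-1}\leq\ddc\varphi_j$. Define $u_0=\varphi_0$ and $u_j=\lambda_j\varphi_j-u_{j-1}^2$. Then
\[\ddc u_q\geq|\varphi_0|^{N-2}\,d\varphi_0\wedge\dc\varphi_0.\]
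\end{proposition}

\begin{proof}
Define $\Lambda_q=1$ and $\Lambda_j=8(\Lambda_{j+1}+2)$ for $j<q$. Then put $\lambda_1=\Lambda_1+2$ and $\lambda_{j+1}=2\lambda_j^2(\Lambda_{j+1}+2)$. We claim that, for $1\leq j\leq q$,
\begin{equation}\label{eq:claim}
\ddc u_j\geq|u_{j-1}|\,\ddc u_{j-1}+\Lambda_j\,du_{j-1}\wedge\dc u_{j-1}\geq0.
\end{equation}
All the $u_j$ are negative, and
\begin{equation}\label{eq:ddcu}
\ddc u_j=\lambda_j\ddc\varphi_j+2|u_{j-1}|\,\ddc u_{j-1}-2\,du_{j-1}\wedge\dc u_{j-1}.
\end{equation}
This gives the claim for $j=1$. Assume it for some $j<q$. Since $u_{j-1}^2\leq|u_j|$, we have
\begin{align*}
du_j\wedge\dc u_j&\leq2\lambda_j^2\,d\varphi_j\wedge\dc\varphi_j+8u_{j-1}^2\,du_{j-1}\wedge\dc u_{j-1}\\
&\leq2\lambda_j^2\,\ddc\varphi_{j+1}+\frac8{\Lambda_j}|u_j|\,\ddc u_j.
\end{align*}
By the choice of the constants, this means that
\[(\Lambda_{j+1}+2)\,du_j\wedge\dc u_j\leq\lambda_{j+1}\ddc\varphi_{j+1}+|u_j|\,\ddc u_j.\]
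Together with \eqref{eq:ddcu} at rank $j+1$, it proves the claim at that rank.

Finally, $|u_j|\geq|\varphi_0|^{2^j}$ and $2+4+\cdots+2^{q-1}=N-2$. So \eqref{eq:claim} gives
\[\ddc u_q\geq|u_{q-1}|\cdots|u_1|\,\ddc u_1\geq|\varphi_0|^{N-2}\,d\varphi_0\wedge\dc\varphi_0.\qedhere\]
\end{proof}

We also need a CLN inequality for functions satisfying the Donnelly-Fefferman condition \cite{DF}. Its constant does not involve the size of the function.

\begin{lemma}\label{lem:df}
Let $E$ be a compact subset of $U$ and $0\leq p\leq k-1$. Let $T$ be a smooth closed positive $(1,1)$-form on $U$, and let $w$ be a smooth function with $dw\wedge\dc w\leq\ddc w$. Then
\[\int_ET\wedge(\ddc w)^p\wedge\omega^{k-1-p}\leq C(E,U)\int_UT\wedge\omega^{k-1}.\]
\end{lemma}

\begin{proof}
For $p\geq1$, put $S=T\wedge(\ddc w)^{p-1}\wedge\omega^{k-1-p}$, and let $\chi$ be a cut-off function equal to $1$ on $E$. Then
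\begin{align*}
\int\chi^2\ddc w\wedge S&=-2\int\chi\,d\chi\wedge\dc w\wedge S\\
&\leq2\Big(\int d\chi\wedge\dc\chi\wedge S\Big)^{1/2}\Big(\int\chi^2\ddc w\wedge S\Big)^{1/2}.
\end{align*}
So the left-hand side is at most $4\int d\chi\wedge\dc\chi\wedge S$. We conclude by induction on $p$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
Assume that $k\leq N$, and let $\varphi$ be psh and locally in $W^*_q$. We work on a small ball, where we may assume that $\varphi$ and the terms of a defining sequence are at most $-1$. Convolve them with $\rho_\eps$ and put $\phi=\varphi*\rho_\eps$. By \eqref{eq:conv}, Proposition~\ref{prop:poly} applies on a smaller ball and provides a psh function $u_q$. It is a fixed polynomial in the $\varphi_j*\rho_\eps$. Psh functions lie in $L^s_{\rm loc}$ for every $s<\infty$. Hence $u_q$ is bounded in $L^1_{\rm loc}$, and $\ddc u_q$ has locally bounded mass, uniformly in $\eps$.

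The function $w=-\log(-\phi)$ satisfies $\ddc w=\ddc\phi/|\phi|+dw\wedge\dc w$. Since $|\phi|\geq1$ and $k\leq N$, the measure \eqref{eq:blocki} is bounded by
\[|\phi|^{k-2}d\phi\wedge\dc\phi\wedge(\ddc w)^p\wedge\omega^{k-p-1}\leq\ddc u_q\wedge(\ddc w)^p\wedge\omega^{k-p-1}.\]
By Lemma~\ref{lem:df}, the right-hand side has locally bounded mass, uniformly in $\eps$. Thus $\varphi\in\mathcal D(\Omega)$.

Now assume that $k>N$. Let $a$ be the first coordinate of a point of $\Omega$, and let $t=\log(A/|z_1-a|^2)$ with $A$ large. By Example~\ref{ex:log}, the psh function $\varphi=-t^{1/k}$ is in $W^*_q(\Omega)$. But
\[|\varphi|^{k-2}d\varphi\wedge\dc\varphi=k^{-2}\,t^{-1}dt\wedge\dc t\]
has infinite mass near every point of $\{z_1=a\}$. By Fatou's lemma, the measures \eqref{eq:blocki} with $p=0$ and $\phi=\varphi*\rho_\eps$ do not have locally uniformly bounded mass. So $\varphi\notin\mathcal D(\Omega)$.
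\end{proof}

\end{document}
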